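# Classical correlation bounds the heat current and the rectification of longitudinally coupled quantum thermal diodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-sided bounds are derived between the steady-state heat current $\dot Q$ and the classical correlation $\mathcal I$ of a longitudinally coupled quantum thermal diode. They hold for any number of qubits, any internal coupling strength, any temperature bias, and independent or common reservoirs. The upper bound is $\dot Q\le\Gamma_hT_h\mathcal I$, where $T_h$ and $\Gamma_h$ are the temperature and the largest escape rate of the hot side. The lower bound is also proportional to $\mathcal I$, and the constants in both bounds are optimal at every pair of temperatures. It follows that, for bounded coupling and bounded ratios of relaxation rates, rectification becomes perfect if and only if the asymmetry of the correlation does. This turns a numerical observation on three triangular-coupled qubits into a general result. For that system with independent reservoirs, the two asymmetry factors are shown to coincide at high qubit frequencies. They can, however, differ almost maximally when one side relaxes slowly.

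## I. INTRODUCTION

A thermal diode conducts heat well under one temperature bias and poorly under the opposite bias [1,2]. Quantum versions have been studied in spin-boson junctions [3], Ising-coupled spins [4,5] and collectively coupled ensembles [6]. More recent designs use auxiliary atoms [7] or an additional collective reservoir [8].

Rectification is normally traced to an asymmetry of the Hamiltonian or of the contacts. Yang, Liu and Yu [9] asked which property of the steady *state* accompanies it. For three triangular-coupled qubits, they showed that the two sides share neither entanglement nor discord. They also observed, in plots for two sets of parameters, that the rectification factor follows the asymmetry of the mutual information. Their explanation was qualitative, and they left the general question open.

Several relations between heat and correlation are known. Information thermodynamics bounds the heat current by the information flow [10,11], and this bound has been refined by trade-off relations [12]. Energy transfer has also been related to the rate at which discord is generated [13]. These results concern rates of change of correlation. The amount of correlation held in a steady state has been linked to transport in particular models [14,15], and in equilibrium it obeys an area law [16]. We know of no general bound on the steady heat current in terms of this amount, in either direction.

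This paper proves bounds in both directions, for a class of diodes that contains the triangular one. We deduce that the ratio of forward to reverse current equals the ratio of forward to reverse mutual information up to an explicit factor. For the triangular diode, this factor stays bounded however large the qubit frequencies become, and we compute the exact high-frequency relation between the two ratios. We also show that the agreement reported in Ref. [9] fails in another regime of the same model, so a condition on the relaxation rates is necessary.

Section II defines the model. The bounds on the current are derived in Sec. III and applied to rectification in Sec. IV. Section V treats solvable limits, optimality and counterexamples, and Sec. VI concludes. Three longer derivations are placed in the Appendices.

## II. THE MODEL AND THE DYNAMICS

We set $\hbar=k_B=1$ and use natural logarithms. A finite set of qubits is divided into a left and a right side, and each side is divided into clusters. Cluster $i$ couples to its own bosonic reservoir through $S_i^x=\sum_{\mu\in i}\sigma_\mu^x$. The left reservoirs have temperature $T_L>0$ and the right ones $T_R>0$. The coupling is *longitudinal*, which means that $H_S$ is an arbitrary function of the operators $S_i^z=\sum_{\mu\in i}\sigma^z_\mu$.

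The triangular diode of Ref. [9] has

$$
H_S=\sum_{\mu}\frac{\omega_\mu}{2}\sigma_\mu^z+\sum_{\mu<\nu}\frac{g_{\mu\nu}}{2}\sigma_\mu^z\sigma_\nu^z,\qquad \mu,\nu\in\{A,B,C\},\tag{1}
$$

with $A,C$ on the left and $B$ on the right. With independent heat reservoirs (IHR), each qubit is a cluster. With a common heat reservoir (CHR), $\omega_A=\omega_C$, $g_{AB}=g_{BC}$, and $\{A,C\}$ is one cluster.

We use the product basis of collective-spin states $|j_i,m_i,\nu_i\rangle$, where $\nu_i$ is a multiplicity label. Let $x$ collect the left labels and $y$ the right labels, and let $E(x,y)$ be the energy. We exclude accidental degeneracies by assuming that changing a single $m_i$ by one or two units changes the energy.

Each eigenoperator of the Born-Markov-secular master equation [17] then has at most one nonzero entry in each row and each column. Hence diagonal states stay diagonal, and the populations of any state obey the closed equation

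$$
\dot p=(\mathcal M_L+\mathcal M_R)\,p .\tag{2}
$$

A transition of cluster $i$ with frequency $\omega>0$ and matrix element $S$ of $S_i^x$ has the rates

$$
k_\downarrow=2\kappa_i(\omega)|S|^2[\bar n(\omega)+1],\qquad k_\uparrow=2\kappa_i(\omega)|S|^2\,\bar n(\omega).\tag{3}
$$

Here $\kappa_i>0$ is the reservoir spectrum and $\bar n$ is the Bose function at the reservoir temperature. The crossing dissipation of Ref. [9] is included, because $|S|^2=2$ in the triplet of $A,C$ and $S=0$ in the singlet.

The labels $j_i,\nu_i$ are conserved, and fixing them selects a *sector*. Within a sector, Eq. (2) has three properties:

1. $\mathcal M_L$ changes only $x$, and $\mathcal M_R$ changes only $y$.
2. Each transition obeys detailed balance with respect to $E$ at the temperature of its side.
3. The dynamics of either side is irreducible when the other side is frozen.

The bounds of Sec. III use only these properties, so they apply to any finite rate equation that has them.

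Three parameters enter the bounds. The first is the largest escape rate of side $s$, denoted $\Gamma_s$. It is the largest diagonal entry of $-\mathcal M_s$. The second is the strength of the coupling across the two sides,

$$
W=\max_{x,x',y,y'}\big|E(x,y)+E(x',y')-E(x,y')-E(x',y)\big|.\tag{4}
$$

We call a function *additive* if it is a function of $x$ plus a function of $y$. Additive terms, including all qubit frequencies, cancel from $W$.

The third parameter is the entropic relaxation rate $\lambda_s$ of side $s$, known as the modified log-Sobolev constant [18]. Freeze the other side, let $\pi$ be the resulting Gibbs distribution of side $s$, and write $D(r\|\pi)=\sum r\ln(r/\pi)$. Then $\lambda_s$ is the largest number such that

$$
-\sum(\mathcal M_sr)\ln(r/\pi)\ \ge\ \lambda_s\,D(r\|\pi)\tag{5}
$$

for all positive distributions $r$ and all frozen configurations. It is positive by irreducibility. Explicit lower bounds are given in Appendix B.

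## III. STEADY STATE AND HEAT CURRENTS

### A. Steady state

We now label the sides as hot ($h$) and cold ($c$), and let $x$ refer to the hot side. Put $\beta_s=1/T_s$ and $\Delta\beta=\beta_c-\beta_h>0$.

In each sector, Eq. (2) has a unique stationary solution $p$, which is strictly positive. We consider the corresponding diagonal steady state. The steady states found in Ref. [9] are mixtures of such states. A diagonal state has no discord, so its classical correlation equals its mutual information,

$$
\mathcal I=D(p\|q),\qquad q(x,y)=p(x)\,p(y),\tag{6}
$$

where $p(x)$ and $p(y)$ are the marginals.

The current from the hot side to the cold side is

$$
\dot Q=\sum_{x,y}E(x,y)\,\delta(x,y),\qquad \delta=\mathcal M_hp=-\mathcal M_cp .\tag{7}
$$

Since $\mathcal M_h$ conserves $y$ and $\mathcal M_c$ conserves $x$, the two expressions for $\delta$ give

$$
\sum_x\delta(x,y)=0,\qquad\sum_y\delta(x,y)=0.\tag{8}
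$$

Thus additive terms of $E$ do not contribute to Eq. (7).

If $W=0$, the steady state is a product of Gibbs states and $\dot Q=\mathcal I=0$. We assume $W>0$ from now on. For a mixture of sectors, all the bounds below hold with the sector-averaged $\mathcal I$ and the least favorable constants, because they are linear in $\dot Q$ and $\mathcal I$.

Let $\Pi$ be the set of distributions with the same two marginals as $p$. For $r\in\Pi$ and real $\beta$, define

$$
G_\beta(r)=D(r\|q)+\beta\langle E\rangle_r .\tag{9}
$$

On $\Pi$, this differs only by a constant from $D(r\|\pi_\beta)$, where $\pi_\beta\propto e^{-\beta E}$.

### B. Upper bound on the heat current

Our first result is

$$
\boxed{\ \dot Q\le\Gamma_hT_h\,\mathcal I\ }\tag{10}
$$

To prove it, note that $1+\mathcal M_h/\Gamma_h$ is a stochastic matrix that leaves $\pi_{\beta_h}$ fixed. It maps $p$ to $p'=p+\delta/\Gamma_h$. Relative entropy does not increase under a stochastic map, so $D(p'\|\pi_{\beta_h})\le D(p\|\pi_{\beta_h})$. By Eq. (8), $p'$ belongs to $\Pi$. Therefore

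$$
G_{\beta_h}(p')\le G_{\beta_h}(p).\tag{11}
$$

Since $\langle E\rangle_{p'}-\langle E\rangle_p=\dot Q/\Gamma_h$, this reads $\beta_h\dot Q/\Gamma_h\le\mathcal I-D(p'\|q)$, and Eq. (10) follows.

Comparing free energies at fixed marginals is the idea behind the thermal area law [16], and the exchange of correlation for heat is familiar from feedback processes [19]. The additional point here is that stationarity keeps both marginals fixed over a *finite* step $1/\Gamma_h$.

The proof does not use irreducibility, so Eq. (10) also holds with the total mutual information of a mixture of sectors. It holds for steady states with coherences as well. Their current depends only on the populations, and by the Holevo bound their classical correlation is at least the mutual information of the populations.

### C. Lower bound on the heat current

Our second result is

$$
\boxed{\ \dot Q\ \ge\ \frac{e^{-(\beta_h+\beta_c)W}\,\Delta\beta}{\beta_c^2/\lambda_h+\beta_h^2/\lambda_c}\ \mathcal I\ }\tag{12}
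$$

The idea is that a small current forces $p$ to look locally thermal at two different temperatures, which is possible only if $p$ is nearly a product.

Let $r_\beta$ minimize $G_\beta$ on $\Pi$. This is Csiszár's information projection of the Gibbs state onto $\Pi$ [20], and $r_0=q$. Appendix A shows that $\ln r_\beta+\beta E$ is additive. It also shows that, for every $r\in\Pi$, the function $d_r(\beta)=D(r\|r_\beta)$ satisfies

$$
d_r(\beta)=G_\beta(r)-G_\beta(r_\beta),\qquad d_r'(\beta)=\langle E\rangle_r-\langle E\rangle_{r_\beta},\tag{13}
$$

$$
v\,e^{-|\beta|W}\le d_r''(\beta)\le v\,e^{|\beta|W},\tag{14}
$$

where $v>0$ depends on neither $r$ nor $\beta$. Two consequences are derived there. For $0\le\beta_1<\beta_2$ and $\beta\ge0$,

$$
(\beta_2-\beta_1)\sqrt{v/2}\le e^{\beta_2W/2}\Big[\sqrt{d_r(\beta_1)}+\sqrt{d_r(\beta_2)}\Big],\tag{15}
$$

$$
|d_r'(\beta)|\le e^{\beta W/2}\sqrt{2v\,d_r(\beta)}+\tfrac13W\,d_r(\beta).\tag{16}
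$$

Write $d_s=d_p(\beta_s)$ and $w=\beta_hW$, and note that $d_p(0)=\mathcal I$.

We first bound $d_h$ and $d_c$ by the current. The entropy production of side $s$ is $\sigma_s=-\sum(\mathcal M_sp)\ln(p/\pi_{\beta_s})$, and Eq. (7) gives $\sigma_h+\sigma_c=\Delta\beta\,\dot Q$. Let $\tilde p(x,y)=\pi_{\beta_h}(x|y)\,p(y)$. Applying Eq. (5) for each $y$ gives $\sigma_h\ge\lambda_hD(p\|\tilde p)$.

The function $\ln(r_{\beta_h}/\tilde p)$ is additive, so it has the same mean under $p$ and under $r_{\beta_h}$. Hence

$$
D(p\|\tilde p)=d_h+D(r_{\beta_h}\|\tilde p)\ge d_h .
$$

The same argument applies to the cold side, and so

$$
\lambda_hd_h+\lambda_cd_c\le\Delta\beta\,\dot Q.\tag{17}
$$

We next extrapolate $d_p$ from $\beta_h$ to $0$. Taylor's formula with Eqs. (14) and (16) gives

$$
\mathcal I\le\Big(1+\frac w3\Big)d_h+\beta_he^{w/2}\sqrt{2vd_h}+\frac12\beta_h^2v\,e^{w}
\le e^{w}\Big(\sqrt{d_h}+\beta_h\sqrt{v/2}\Big)^2 .
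$$

Eliminating $v$ by Eq. (15) with $(\beta_1,\beta_2)=(\beta_h,\beta_c)$, we obtain

$$
\mathcal I\le\frac{e^{(\beta_h+\beta_c)W}}{\Delta\beta^2}\Big(\beta_c\sqrt{d_h}+\beta_h\sqrt{d_c}\Big)^2.\tag{18}
$$

By the Cauchy-Schwarz inequality and Eq. (17), the square is at most $(\beta_c^2/\lambda_h+\beta_h^2/\lambda_c)\,\Delta\beta\,\dot Q$. This proves Eq. (12).

Since $v>0$, Eqs. (15) and (17) also imply $\dot Q>0$. Equation (10) then implies $\mathcal I>0$.

### D. Small temperature bias

The right side of Eq. (10) does not vanish at equilibrium. It is complemented by

$$
\dot Q\le25\,e^{2w}\,\varepsilon\;\Gamma_hT_h\mathcal I,\qquad\varepsilon=\frac{\Gamma_h}{\lambda_h}\,\frac{T_h-T_c}{T_c}.\tag{19}
$$

For $\varepsilon\ge1/25$ this follows from Eq. (10), so suppose $\varepsilon<1/25$. Put $J=\beta_h\dot Q/\Gamma_h$. Equation (13) gives $J=\beta_h[d'_{p'}(\beta_h)-d'_p(\beta_h)]$, and Eq. (11) gives $d_{p'}(\beta_h)\le d_h$. Apply Eq. (16) to both $p$ and $p'$, and then Eq. (15) to $p$ with $(\beta_1,\beta_2)=(0,\beta_h)$. This yields

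$$
J\le4e^{w}\big(\sqrt{\mathcal I}+\sqrt{d_h}\big)\sqrt{d_h}+\tfrac23wd_h\le e^{w}\big(4\sqrt{\mathcal Id_h}+5d_h\big).
$$

Now $d_h\le\varepsilon J$ by Eq. (17), and $J\le\mathcal I$ by Eq. (10). Hence $J\le e^w(4\sqrt\varepsilon+5\varepsilon)\sqrt{\mathcal IJ}\le5e^w\sqrt{\varepsilon\mathcal IJ}$, which is Eq. (19).

Near equilibrium, Eqs. (12) and (19) bound the conductance $\dot Q/(T_h-T_c)$ above and below by a rate times $\mathcal I$.

## IV. QUANTUM THERMAL DIODE

Let $f$ denote the forward bias $(T_L,T_R)=(T_h,T_c)$ and $r$ the reverse bias. Both currents are counted from hot to cold. The rectification factor and the asymmetry factor of the correlation [9] are

$$
\mathcal R=\frac{|\dot Q^f-\dot Q^r|}{\max(\dot Q^f,\dot Q^r)},\qquad
\mathcal A_{\mathcal I}=\frac{|\mathcal I^f-\mathcal I^r|}{\max(\mathcal I^f,\mathcal I^r)}.\tag{20}
$$

Let $\Gamma$ be the larger value of $\Gamma_h$ for the two biases. Let $\lambda$ be the smallest relaxation rate of either side under either bias. Equations (10), (12) and (19) confine $\dot Q/\mathcal I$ to the same interval for both biases. The ratio of the endpoints of this interval is

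$$
K=\frac\Gamma\lambda\Big(1+\frac{T_h^2}{T_c^2}\Big)e^{(\beta_h+\beta_c)W}\min\Big\{\frac{T_c}{T_h-T_c},\ 25\,e^{2\beta_hW}\frac\Gamma\lambda\Big\}.\tag{21}
$$

We conclude that

$$
\boxed{\ \frac1K\le\frac{\dot Q^f/\dot Q^r}{\mathcal I^f/\mathcal I^r}\le K,\qquad\frac1K\le\frac{1-\mathcal R}{1-\mathcal A_{\mathcal I}}\le K\ }\tag{22}
$$

The second relation follows from the first because $1-\mathcal R=\exp(-|\ln(\dot Q^f/\dot Q^r)|)$, and likewise for $\mathcal A_{\mathcal I}$.

Thus, along any family of diodes with bounded $K$, one has $\mathcal R\to1$ if and only if $\mathcal A_{\mathcal I}\to1$. The two factors then approach unity at the same rate up to a constant. Once either ratio lies outside $[1/K,K]$, the better-conducting direction is the more correlated one.

Consider now the triangular diode with a flat spectrum $\kappa$, and let $\omega_{\min}$ be its smallest transition frequency. Each side has at most two transitions out of any state, each with $|S|^2\le2$. Together with Eq. (4) and Appendix B, this gives

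$$
W=2(|g_{AB}|+|g_{BC}|),\qquad\Gamma\le\frac{8\kappa}{1-e^{-\beta_h\omega_{\min}}},\qquad\lambda\ge2\kappa\,e^{-\beta_c|g_{AC}|}.\tag{23}
$$

Therefore, for IHR and for the triplet sector of CHR,

$$
K\le\frac{4(T_h^2+T_c^2)}{T_c(T_h-T_c)}\ \frac{e^{(\beta_h+\beta_c)W+\beta_c|g_{AC}|}}{1-e^{-\beta_h\omega_{\min}}}.\tag{24}
$$

This bound does not grow with the qubit frequencies, although the two ratios in Eq. (22) can grow exponentially with them.

The singlet sector, which is the heat-resisting state of Ref. [9], has $\dot Q=\mathcal I=0$. With the sector-averaged correlation, both $\mathcal R$ and $\mathcal A_{\mathcal I}$ are therefore independent of the initial triplet weight, provided it is nonzero.

## V. STEADY-STATE MUTUAL INFORMATION IN SOLVABLE LIMITS

### A. High qubit frequencies

Take the triangular diode with $g_{AB}=g_{BC}=U/2\ne0$, any $g_{AC}$, and flat spectra $\kappa_L,\kappa_R$. Let $\epsilon_\mu$ be the energy needed to excite qubit $\mu$ alone, and put $z_\mu=e^{-\epsilon_\mu/T_\mu}$, where $T_\mu$ is the temperature of its side. Set $k_R=2\kappa_R$ and

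- for IHR, $k_L=2\kappa_L$ and $z_L=z_A+z_C$;
- for the CHR triplet, $k_L=4\kappa_L$ and $z_L=z_A$.

Let all the frequencies tend to infinity, at arbitrary relative speeds and with the other parameters fixed. Appendix C shows that

$$
\frac{\dot Q}{z_Lz_B}\to\frac{k_Lk_R}{k_L+k_R}\,U\big(e^{-\beta_hU}-e^{-\beta_cU}\big),\qquad\frac{\mathcal I}{z_Lz_B}\to\varphi(\theta),\tag{25}
$$

where

$$
\varphi(\theta)=\theta\ln\theta-\theta+1,\qquad\theta=\frac{k_Le^{-U/T_L}+k_Re^{-U/T_R}}{k_L+k_R}.\tag{26}
$$

Current and correlation share the factor $z_Lz_B$, because both require the two sides to be excited at the same time. This factor carries the exponential asymmetry. The first limit in Eq. (25) is the same for both biases, so

$$
\frac{\dot Q^f/\dot Q^r}{\mathcal I^f/\mathcal I^r}\to\frac{\varphi(\theta^r)}{\varphi(\theta^f)}.\tag{27}
$$

Reference [9] takes $\kappa_L=\kappa_R$. For IHR this gives $\theta^f=\theta^r$, and hence

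$$
\frac{1-\mathcal R}{1-\mathcal A_{\mathcal I}}\to1\tag{28}
$$

at every coupling strength and every pair of temperatures. For CHR, the collective decay gives $k_L=2k_R$ and leaves a finite mismatch. As $U\to0$, the right side of Eq. (27) then tends to $[(2T_h+T_c)/(T_h+2T_c)]^2$, which lies between 1 and 4.

### B. Optimality of the bounds

Fix any $T_h>T_c$. To test Eq. (10), take CHR with the left side hot and $U=-uT_h<0$. In the high-frequency limit $\Gamma_h\to k_L$, and Eq. (25) gives

$$
\frac{\dot Q}{\Gamma_hT_h\mathcal I}\to\frac{u(\theta-e^u)}{\varphi(\theta)} .
$$

By varying $\kappa_R/\kappa_L$, one can give $\theta$ any value between $e^u$ and $e^{uT_h/T_c}$. For large $u$ we may therefore choose $\theta=ue^u$. The ratio becomes

$$
\frac{u(u-1)}{u(u+\ln u-1)+e^{-u}}\ \to\ 1\qquad(u\to\infty).\tag{29}
$$

The constant in Eq. (10) thus cannot be lowered, even within the triangular model.

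To test Eq. (12), take two qubits with $H_S=-\frac g2\sigma_h^z\sigma_c^z$ and $g>0$, so that $W=2g$. Let $\gamma_s=k_\uparrow+k_\downarrow$ and $m_s=\tanh(\beta_sg/2)$. The correlator $m=\langle\sigma_h^z\sigma_c^z\rangle$ obeys $\dot m=-\sum_s\gamma_s(m-m_s)$, and the stationary marginals are uniform. Hence

$$
m=\frac{\gamma_hm_h+\gamma_cm_c}{\gamma_h+\gamma_c},\qquad\dot Q=\frac g2\gamma_h(m-m_h),\qquad\mathcal I=\iota(m),\tag{30}
$$

where $\iota(m)=\frac{1+m}2\ln(1+m)+\frac{1-m}2\ln(1-m)$.

Let $\gamma_c\to\infty$ and then $g\to0$, with $\gamma_h$ fixed. Then $\dot Q/\mathcal I\to2\gamma_h\Delta\beta/\beta_c^2$. Appendix B gives $\lambda_c\ge\gamma_c$ and $\lambda_h\ge2\gamma_h(1-m_h)$. The ratio of the two sides of Eq. (12) therefore tends to 1.

The same example shows two further facts.

- For $g\to\infty$ at fixed $\gamma_s$, one has $\mathcal I\to\ln2$ and $\dot Q=O(ge^{-\beta_hg})$. A factor exponential in $W$ is thus unavoidable in Eq. (12).
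- The information flow of Refs. [10,11] has magnitude $\gamma_h(m-m_h)\,\mathrm{artanh}\,m$. It diverges as $\gamma_c\to\infty$ and $T_c\to0$, while $\Gamma_h\mathcal I\le\gamma_h\ln2$. Equation (10) therefore cannot be obtained by bounding that flow by a multiple of $\Gamma_h\mathcal I$.

### C. Breakdown of the correspondence

A bound on $\Gamma/\lambda$ is needed in Sec. IV. To see this, take Eq. (1) with IHR and a flat spectrum, and set

$$
\omega_\mu=0,\qquad g_{BC}=0,\qquad g_{AB}=-g,\qquad g_{AC}=-G,\qquad G>g>0 .
$$

Up to a constant, $E=Ga+gb$, where $a=(1-\sigma_A^z\sigma_C^z)/2$ and $b=(1-\sigma_A^z\sigma_B^z)/2$.

Let $G\to\infty$ at fixed $g$, so that $W=2g$ is fixed. The rates from $a=0$ to $a=1$ are $O(e^{-G/T_L})$, and each return rate tends to $2\kappa$. Hence $\langle a\rangle=O(e^{-G/T_L})$. Every flip of $A$ changes $a$, so $A$ flips at a mean rate $O(e^{-G/T_L})$. These flips are the only left transitions that change $b$, and $Ga$ is additive. Equation (7) then gives $\dot Q=O(e^{-G/T_L})$.

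For the same reason, stationarity forces $\langle b\rangle$ to approach its thermal value at $T_R$. Symmetry under flipping all three qubits gives $\mathcal I=\ln2-S(b|a)$, where $S(b|a)$ is the conditional entropy. Hence $\mathcal I\to\iota(\tanh(g/2T_R))>0$.

Equations (12) and (B2) now give $\dot Q^f\ge\mathrm{const}\cdot e^{-\beta_hG}$, whereas $\dot Q^r=O(e^{-\beta_cG})$. Therefore

$$
\mathcal R\to1,\qquad\mathcal A_{\mathcal I}\to1-\frac{\iota(m_h)}{\iota(m_c)}.\tag{31}
$$

The last expression tends to zero for large $g$. So the triangular model contains diodes with $\mathcal R$ arbitrarily close to 1 and $\mathcal A_{\mathcal I}$ arbitrarily close to 0. By continuity, this persists for small nonzero $\omega_\mu$ and $g_{BC}$.

The longitudinal form of the coupling is also needed. Take two qubits of frequency $\omega$ with an exchange coupling $g(\sigma_h^+\sigma_c^-+\mathrm{H.c.})$, where $\kappa\ll g\ll\omega$. The secular rate equation describes two independent two-level modes of frequencies $\omega\pm g$, each coupled to both reservoirs with $|S|^2=1/2$. As $g/\omega\to0$, their occupations become equal and the state tends to a product. Yet $\dot Q/\kappa\to\omega(\bar n_h-\bar n_c)/(1+\bar n_h+\bar n_c)>0$, so no bound of the form (10) holds.

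## VI. CONCLUSIONS AND DISCUSSION

We have shown that the steady heat current of a longitudinally coupled diode is bounded above and below by its classical correlation, with optimal constants. The qubit number and the qubit frequencies enter only through the rates $\Gamma_s,\lambda_s$ and the coupling $W$. For this class, Eq. (22) answers the question raised in Ref. [9]: when $K$ is bounded, strong rectification is equivalent to a strong asymmetry of the correlation. Equations (28) and (31) show that the triangular diode realizes both exact agreement and almost complete disagreement, in different limits.

The proof of Eq. (10) assumes nothing about the cold side except that it changes only its own variables. It therefore also limits the heat that an autonomous bipartite Maxwell demon can draw from a reservoir.

All the results are derived within the Born-Markov-secular description. We do not claim that $K$ or the coefficient of $W$ in the exponents is optimal, and Eq. (22) is informative mainly when the rectification is strong. It remains open whether $W$ can be replaced by a coupling per bond for large interfaces.

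## APPENDIX A: THE PROJECTED GIBBS STATES

The function $G_\beta$ is strictly convex on the compact convex set $\Pi$, so its minimizer $r_\beta$ is unique. The minimizer is strictly positive, because $q\in\Pi$ is positive and $t\ln t$ has slope $-\infty$ at $t=0$. The Lagrange conditions then state that $\ln r_\beta+\beta E$ is additive. The Hessian is positive definite, so $r_\beta$ is smooth in $\beta$ by the implicit function theorem.

An additive function has the same mean throughout $\Pi$. Hence $D(r\|r_\beta)-G_\beta(r)$ does not depend on $r\in\Pi$. Evaluating it at $r=r_\beta$ gives the first part of Eq. (13). Differentiating, and using the stationarity of $G_\beta$ at $r_\beta$, gives the second part.

Next, $\partial_\beta r_\beta=-r_\beta\tilde E$, where $E-\tilde E$ is additive. The marginals of $r_\beta$ do not depend on $\beta$, so $\langle\tilde E\phi\rangle_{r_\beta}=0$ for every additive $\phi$. It follows that

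$$
d_r''(\beta)=\langle E\tilde E\rangle_{r_\beta}=\langle\tilde E^2\rangle_{r_\beta}=\min_{\phi\ \mathrm{additive}}\big\langle(E-\phi)^2\big\rangle_{r_\beta}.\tag{A1}
$$

Let $v$ be the value of this expression at $\beta=0$. It is positive because $W>0$ means that $E$ is not additive.

Equation (4) gives

$$
e^{-|\beta|W}\le\frac{r_\beta(x,y)\,r_\beta(x',y')}{r_\beta(x,y')\,r_\beta(x',y)}\le e^{|\beta|W}.
$$

Multiplying by the denominator and summing over $x'$ and $y'$ yields $e^{-|\beta|W}q\le r_\beta\le e^{|\beta|W}q$. Inserting this in Eq. (A1) proves Eq. (14).

To prove Eq. (15), write $d=d_r$ and use $d''\ge ve^{-\beta_2W}$ on $[\beta_1,\beta_2]$. For $0<t<1$,

$$
0\le d\big((1-t)\beta_1+t\beta_2\big)\le(1-t)d(\beta_1)+t\,d(\beta_2)-\tfrac12ve^{-\beta_2W}t(1-t)(\beta_2-\beta_1)^2 .
$$

Divide by $t(1-t)$. The infimum over $t$ of $d(\beta_1)/t+d(\beta_2)/(1-t)$ is $[\sqrt{d(\beta_1)}+\sqrt{d(\beta_2)}]^2$, which gives Eq. (15).

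To prove Eq. (16), we follow the usual derivation of Bernstein's inequality [21]. Put $M=ve^{\beta W}$. Equation (14) gives $d''(\beta\pm\xi)\le Me^{\xi W}$ for $\xi\ge0$. For $0<\xi<3/W$, integrating twice gives

$$
0\le d(\beta\pm\xi)\le d(\beta)\pm\xi d'(\beta)+M\,\frac{e^{\xi W}-1-\xi W}{W^2}\le d(\beta)\pm\xi d'(\beta)+\frac{M\xi^2}{2(1-\xi W/3)} .
$$

With $1/\xi=W/3+t$, this becomes $|d'|\le Wd/3+td+M/(2t)$ for all $t>0$. Taking the infimum over $t$ gives Eq. (16).

## APPENDIX B: RELAXATION RATES

Put $f=r/\pi$ and $c_{xx'}=\pi_xk_{x\to x'}=c_{x'x}$. Equation (5) is equivalent to

$$
\sum_{\{x,x'\}}c_{xx'}(f_x-f_{x'})\ln\frac{f_x}{f_{x'}}\ \ge\ \lambda\min_{t>0}\sum_x\pi_x\,t\,\varphi(f_x/t)\tag{B1}
$$

for all $f>0$, with $\varphi\ge0$ as in Eq. (26). In this form, neither $f$ nor $\pi$ needs to be normalized. We use two standard facts.

- **Comparison** [22]. Lowering the weights $\pi_x$ or raising the $c_{xx'}$ preserves Eq. (B1), since all its terms are nonnegative.
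- **Tensorization** [18]. If independent systems each satisfy Eq. (B1) with constant $\lambda$, then so does their product, with the sum of their generators.

For a two-state system with total rate $\gamma$, the left side of Eq. (5) equals $\gamma[D(r\|\pi)+D(\pi\|r)]$. Hence $\lambda\ge\gamma$. If $\pi$ is uniform and $r=(1\pm t)/2$, then

$$
D(\pi\|r)=\sum_{k\ge1}\frac{t^{2k}}{2k}\ \ge\ \sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)}=D(r\|\pi),
$$

so $\lambda\ge2\gamma$. For general $\pi_0\ge\pi_1$, compare with the uniform weights $(\pi_0,\pi_0)$ at the same $c=\gamma\pi_0\pi_1$. That system has total rate $2\gamma\pi_1$, so $\lambda\ge4\gamma\pi_1$. This is the estimate used in Sec. V B.

Now consider a side at inverse temperature $\beta$ whose clusters contain one or two qubits, with $\kappa_i(\omega)\ge\kappa$. Suppose that, for each frozen configuration of the other side, its energy is $\sum_ih_im_i+E_{\rm int}$ up to a constant, with $0\le E_{\rm int}\le E_0$. Then, for all values of the fields $h_i$,

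$$
\lambda\ge2\kappa\,e^{-\beta E_0}.\tag{B2}
$$

To see this, note that Eq. (3) gives $c_{xx'}\ge2\kappa|S|^2\min(\pi_x,\pi_{x'})$. Introduce a reference system with weights $\pi^0=e^{-\beta\sum_ih_im_i}$ and $c^0_{xx'}=2\kappa|S|^2\min(\pi^0_x,\pi^0_{x'})$. Its clusters are independent.

A single reference qubit has constant at least $2\kappa$, and by tensorization so does a pair of identical ones. Restrict $f$ for the pair to functions of the number of excitations, and put $z=e^{-\beta h_i}$. This gives Eq. (B1) for a three-level ladder with weights $(1,2z,z^2)$ and $c=4\kappa\min(z^k,z^{k+1})$, $k=0,1$. Lowering the middle weight to $z$ gives the reference triplet. A singlet has only one state. By tensorization, the whole reference system has constant at least $2\kappa$.

Finally, $\pi\le\pi^0$ and $c\ge e^{-\beta E_0}c^0$, so comparison proves Eq. (B2). For Eq. (1), $E_0=|g_{AC}|$ on the left and $E_0=0$ on the right.

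## APPENDIX C: THE HIGH-FREQUENCY STEADY STATE

Let $n=0,1,2$ count the left excitations, and let $y=0,1$ count those of $B$. The energy is $Uny$ plus an additive function. For a configuration $\eta$, let $z^\eta$ be the product of the factors $z_\mu$ of its excitations. Write $p(\eta)=p(0)\,z^\eta\,\theta_\eta$, where $0$ is the ground state and $\theta_0=1$.

Each Bose factor in Eq. (3) has the form $Cz_\mu/(1-Cz_\mu)$, where $C$ depends only on the couplings and the temperature. Divide the stationarity equation of each $\eta\ne0$ by $p(0)z^\eta$. The result is a linear system for the $\theta_\eta$ whose coefficients are analytic at $z=0$.

At $z=0$, this system expresses each $\theta_\eta$ through configurations with one excitation fewer. Its diagonal coefficients are the total decay rates, which are positive. The system is thus triangular and invertible, and each $\theta_\eta$ has a positive limit, however $z\to0$.

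For one excitation the limit is 1. For $n=y=1$ it satisfies

$$
(k_L+k_R)\,\theta=k_Le^{-U/T_L}+k_Re^{-U/T_R},
$$

which is Eq. (26).

By Eq. (8), the heat entering from the left is $U$ times the net rate of left excitation while $y=1$. Transitions between $n=1$ and $n=2$ contribute $O(z_L^2z_B)$. Those between $n=0$ and $n=1$ contribute

$$
Uk_L\,z_Lz_B\,\big[e^{-U/T_L}-\theta+o(1)\big].
$$

Substituting $\theta$ gives the first limit in Eq. (25).

For the correlation, write $\mathcal I=\sum q\,\varphi(p/q)$, and let $x$ denote the left configuration. The terms with $n=y=1$ sum to $z_Lz_B[\varphi(\theta)+o(1)]$. To bound the others, put

$$
e_x=p(x,1)-q(x,1)=q(x,0)-p(x,0).
$$

For $x\ne0$ one has $e_x=O(z^xz_B)$, and so $e_0=-\sum_{x\ne0}e_x=O(z_Lz_B)$. Since $\varphi(t)\le(t-1)^2$, each remaining term is at most $e_x^2/q(x,y)$. This is $O(z_Lz_B^2)$ for $y=0$, and $O(z_L^2z_B)$ for $y=1$ with $n=0$ or $2$. The second limit in Eq. (25) follows. It is nonzero because $U\ne0$ implies $\theta\ne1$.

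## REFERENCES

[1] B. Li, L. Wang, and G. Casati, Phys. Rev. Lett. **93**, 184301 (2004).

[2] C. W. Chang, D. Okawa, A. Majumdar, and A. Zettl, Science **314**, 1121 (2006).

[3] D. Segal and A. Nitzan, Phys. Rev. Lett. **94**, 034301 (2005).

[4] T. Werlang, M. A. Marchiori, M. F. Cornelio, and D. Valente, Phys. Rev. E **89**, 062109 (2014).

[5] E. Pereira, "Perfect thermal rectification in a many-body quantum Ising model," arXiv:1902.11255.

[6] G. Schaller, G. G. Giusteri, and G. L. Celardo, "Collective couplings: rectification and supertransmittance," arXiv:1602.02502.

[7] Q. Zhang, Z.-c. Zhang, Y.-j. Yang, Z. Liu, and C.-s. Yu, "Quantum thermal diode with additional control by auxiliary atomic states," arXiv:2510.13489.

[8] A. Nourmandipour, "Collective-dissipation-controlled thermal rectification and entropy production in a three-terminal three-qubit XXZ spin chain," arXiv:2609.14644.

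[9] Y.-j. Yang, Y.-q. Liu, and C.-s. Yu, "Quantum thermal diode dominated by pure classical correlation via three triangular-coupled qubits," arXiv:2305.19660.

[10] A. E. Allahverdyan, D. Janzing, and G. Mahler, J. Stat. Mech. (2009) P09011.

[11] J. M. Horowitz and M. Esposito, Phys. Rev. X **4**, 031015 (2014); D. Hartich, A. C. Barato, and U. Seifert, J. Stat. Mech. (2014) P02016.

[12] T. Tanogami, T. Van Vu, and K. Saito, Phys. Rev. Research **5**, 043280 (2023); see also "Learning rate matrix and information-thermodynamic trade-off relation," arXiv:2504.09981.

[13] S. Lloyd *et al.*, "No energy transport without discord," arXiv:1510.05035.

[14] A. Sharma and E. Rabani, "Landauer current and mutual information," arXiv:1409.8509.

[15] M. Brunelli and M. Paternostro, "Irreversibility and correlations in coupled quantum oscillators," arXiv:1610.01172.

[16] M. M. Wolf, F. Verstraete, M. B. Hastings, and J. I. Cirac, Phys. Rev. Lett. **100**, 070502 (2008).

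[17] H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2002).

[18] S. G. Bobkov and P. Tetali, J. Theor. Probab. **19**, 289 (2006).

[19] T. Sagawa and M. Ueda, Phys. Rev. Lett. **109**, 180602 (2012).

[20] I. Csiszár, Ann. Probab. **3**, 146 (1975).

[21] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[22] R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987).
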